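\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\bsi}{{\boldsymbol{\sigma}}}
\newcommand{\bk}{{\boldsymbol{\kappa}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Lad}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{On James's regularization theorem for Ariki--Koike algebras\\ in quantum characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
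\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{2020 \textit{Mathematics Subject Classification}: 05E10, 17B37, 20C08}}

\begin{abstract}
We extend James's regularization theorem to Ariki--Koike algebras of any level in quantum characteristic two, over any field. If equal entries of the multicharge are consecutive, we show that every Specht module has a composition factor whose label dominates the labels of all the others. This label is obtained by sliding nodes along ladders which run through all the components. The graded multiplicity of the factor is a power of $q$, given by a count of generalized hooks. Our hypothesis always holds in level two, where such a theorem was conjectured by Allen, Isaac, Moscariello, Muth, Uwase and Walton. We also prove that the hypothesis is necessary.
\end{abstract}

\section{Introduction}

A central problem in modular representation theory is to find the composition factors of the Specht modules. For the symmetric groups and their Hecke algebras, one of the few results valid for all partitions is James's regularization theorem \cite{Ja1,Ja2}. Sliding the nodes of a partition $\lambda$ along ladders gives a restricted partition $\lambda^R$. The theorem states that the simple module $D^{\lambda^R}$ occurs exactly once in the Specht module $S^\lambda$, and that $\lambda^R$ dominates the label of every composition factor. The same ladders give the monomials used by Lascoux, Leclerc and Thibon \cite{LLT} to compute the canonical basis in level one. Fayers \cite{Fa} later showed that the graded multiplicity of $D^{\lambda^R}$ is a power of $q$ whose exponent counts certain hooks of $\lambda$.

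It is natural to look for such a theorem for Ariki--Koike algebras. Their Specht modules are labelled by multipartitions and their simple modules by Kleshchev multipartitions, a set which depends on the quantum characteristic $e$ and on a multicharge $\bk=(\kappa_1,\dots,\kappa_l)$. For $e=2$, this set was described by Mathas \cite{Ma}; see \cite{AKT} for level two and any $e$. Triangular monomials attached to Kleshchev multipartitions were obtained by Hu \cite{Hu} for $e=2$ and by Jacon \cite{Jac} in general.

The problem was recently taken up by Allen, Isaac, Moscariello, Muth, Uwase and Walton \cite[\S 10.15]{AIM}. They point out that a Specht module can have several maximally dominant composition factors. This happens in level two when $e>2$, and in level three and higher when $e=2$. In the remaining case, where $e=2$ and $l=2$, they conjecture an analogue of James's theorem \cite[Conjecture 10.25]{AIM}.

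In this paper we prove a regularization theorem in this case. We also show that, for $e=2$, the obstruction in higher levels comes only from the order of the entries of the multicharge. Call $\bk\in(\Z/2\Z)^l$ \emph{sorted} if its equal entries are consecutive. Every multicharge of level two is sorted. Since the algebra does not depend on the order of the entries, every dominant weight is afforded by a sorted multicharge. We obtain the following results, over an arbitrary field.

\begin{itemize}
\item In Theorem~\ref{main}, for a sorted multicharge of any level, we attach to each multipartition $\bl$ an explicit Kleshchev multipartition $\bl^R$. We prove that $D^{\bl^R}$ occurs exactly once in $S^{\bl}$ and that $\bl^R$ dominates the label of every composition factor.

\item In Theorem~\ref{graded}, we give a cancellation-free formula for the degree in which this factor occurs. In level one, it is the formula of Fayers for $e=2$.

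\item In Theorem~\ref{converse}, we show that if the multicharge is not sorted, then some Specht module has no most dominant composition factor.
\end{itemize}

Thus, for $e=2$, James's theorem holds exactly for the sorted multicharges. In \cite{AIM}, the expected label in level two is written as a composite of two combinatorial maps constructed there. We do not use these maps, and we do not compare that rule with ours. What we prove is that the conjectured most dominant factor exists, has multiplicity one, and is labelled by $\bl^R$.

The paper has the following structure. In Section~\ref{sec:specht}, we recall what we need about multipartitions, the Fock space and graded Specht modules. In Section~\ref{sec:ladders}, we define ladders in higher level and study the map $\bl\mapsto\bl^R$. Section~\ref{sec:main} has three subsections, one for each of the above theorems, and Section~\ref{sec:remarks} contains some consequences.

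\section{Graded Specht modules and the Fock space}\label{sec:specht}

In this section we fix our notation, which follows \cite{BKW,HM}. The quantum characteristic is $e=2$ throughout.

\subsection{Multipartitions}

Fix $l\geq1$ and a \emph{multicharge} $\bk=(\kappa_1,\dots,\kappa_l)\in(\Z/2\Z)^l$. A \emph{node} is a triple $(r,c,m)$ with $r,c\geq1$ and $1\leq m\leq l$. Its \emph{residue} is $\kappa_m+c-r\in\Z/2\Z$, and a node of residue $i$ is called an $i$-node. The node $(r',c',m')$ is \emph{below} $(r,c,m)$ if $m'>m$, or if $m'=m$ and $r'>r$.

A multipartition $\bl=(\lambda^{(1)},\dots,\lambda^{(l)})$ is identified with the set of nodes $(r,c,m)$ such that $c\leq\lambda^{(m)}_r$. A node is \emph{addable} (resp.\ \emph{removable}) if adding it to $\bl$ (resp.\ removing it from $\bl$) gives another multipartition. For two multipartitions of the same size, we write $\bl\unrhd\bmu$, and say that $\bl$ \emph{dominates} $\bmu$, if
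\[
\sum_{j<m}|\lambda^{(j)}|+\sum_{r\leq s}\lambda^{(m)}_r\ \geq\ \sum_{j<m}|\mu^{(j)}|+\sum_{r\leq s}\mu^{(m)}_r
\qquad\text{for all $1\leq m\leq l$ and $s\geq0$.}
\]

The \emph{$i$-signature} of $\bl$ is the list of its addable and removable $i$-nodes, from top to bottom. In this list, we repeatedly cancel a removable node together with an addable node which immediately follows it. The highest surviving removable node, if there is one, is called \emph{good}. The lowest surviving addable node, if there is one, is called \emph{cogood}. A multipartition is \emph{Kleshchev} if it is obtained from the empty multipartition $\emptyset$ by successively adding cogood nodes. The Kleshchev multipartitions form the connected component of $\emptyset$ in the crystal of the Fock space. In particular, removing a good node from one of them gives another one.

\subsection{Divided powers}

The \emph{Fock space} is the $\mathbb{Q}(q)$-vector space with basis the multipartitions. We denote by $\langle x,\bl\rangle$ the coefficient of $\bl$ in a vector $x$. Let $\bnu\subseteq\bnu'$ be multipartitions such that $\bnu'\setminus\bnu$ consists of $i$-nodes. Adjacent nodes have different residues, so all the nodes of $\bnu'\setminus\bnu$ are addable for $\bnu$. We set
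\[
d(\bnu,\bnu')=\sum_{A\in\bnu'\setminus\bnu}\Big(\sharp\{\text{addable $i$-nodes of $\bnu'$ below $A$}\}-\sharp\{\text{removable $i$-nodes of $\bnu$ below $A$}\}\Big).
\]
Write $[a]=(q^a-q^{-a})/(q-q^{-1})$ and $[a]!=[1][2]\cdots[a]$. The Chevalley operator $F_i$ and its divided powers $F_i^{(a)}=F_i^a/[a]!$ act by
\begin{equation}\label{divided}
F_i^{(a)}\cdot\bnu=\sum_{\bnu'}q^{d(\bnu,\bnu')}\,\bnu',
\end{equation}
where $\bnu'$ runs over the multipartitions obtained by adding $a$ nodes of residue $i$ to $\bnu$.

\subsection{Specht modules and simple modules}

Let $\mathbb{F}$ be a field. Let $R^\Lambda_n$ be the cyclotomic Khovanov--Lauda--Rouquier algebra over $\mathbb{F}$ of type $A^{(1)}_1$, rank $n$ and weight $\Lambda=\Lambda_{\kappa_1}+\dots+\Lambda_{\kappa_l}$. By \cite{BK1}, it is isomorphic to an Ariki--Koike algebra with Hecke parameter $-1$ if $\mathbb{F}$ is not of characteristic $2$, and to a degenerate Ariki--Koike algebra otherwise. It is graded, and has orthogonal idempotents $e(\bi)$ indexed by the words $\bi\in(\Z/2\Z)^n$.

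Each multipartition $\bl$ of $n$ has a graded Specht module $S^\bl$, and $D^\bl$ denotes its quotient by the radical of the cellular form. We write $\dim_q$ for the graded dimension, and $d_{\bl\bmu}(q)\in\Z_{\geq0}[q,q^{-1}]$ for the graded multiplicity of $D^\bmu$ in $S^\bl$. The only facts that we need about these modules are the following.

\begin{Th}[\cite{DJM,Ar2,BKW,BK2,HM}]\label{known}
Let $\bl$ and $\bmu$ be multipartitions of $n$, and let $\bi=(j_1,\dots,j_n)$ be a word.
\begin{enumerate}
\item[(i)] We have $\dim_q e(\bi)S^\bl=\langle F_{j_n}\cdots F_{j_1}\cdot\emptyset,\bl\rangle$.
\item[(ii)] The module $D^\bmu$ is nonzero if and only if $\bmu$ is Kleshchev. Up to shift, the nonzero $D^\bmu$ form a complete set of pairwise nonisomorphic graded simple modules. Moreover, $\dim_q e(\bi)D^\bmu$ is invariant under $q\mapsto q^{-1}$.
\item[(iii)] If $\bmu$ is Kleshchev, then $d_{\bmu\bmu}(q)=1$, and $d_{\bl\bmu}(q)\neq0$ implies $\bl\unrhd\bmu$.
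\end{enumerate}
\end{Th}

\section{Regularization of multipartitions}\label{sec:ladders}

In this section we assume that $\bk$ is sorted. Hence there is $p\in\{1,\dots,l\}$ such that $\kappa_m=\kappa_1$ for $m\leq p$ and $\kappa_m=\kappa_1+1$ for $m>p$. We define integers $\delta_m$ by $\delta_m=0$ for $m\leq p$ and $\delta_m=1$ for $m>p$.

\subsection{Ladders}

For a node $A=(r,c,m)$, we set
\[
L(A)=r+c-1+\delta_m .
\]
For $k\geq1$, the $k$th \emph{ladder} $\Lad_k$ is the set of nodes $A$ with $L(A)=k$. All its nodes have residue $i_k=\kappa_1+k-1$, and they are totally ordered from top to bottom. The number of nodes of $\Lad_k$ in component $m$, and in the components after $m$, are respectively
\[
c_{k,m}=k-\delta_m\qquad\text{and}\qquad C_{k,m}=\sum_{j>m}c_{k,j}.
\]
We will use that
\begin{equation}\label{capacity}
c_{k,1}\geq c_{k,2}\geq\dots\geq c_{k,l}\qquad\text{and}\qquad C_{k+1,m}=C_{k,m}+l-m .
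\end{equation}

\begin{Def}
For a multipartition $\bl$, put $a_k(\bl)=\sharp(\bl\cap\Lad_k)$. The \emph{regularization} $\bl^R$ is the set consisting of the $a_k(\bl)$ lowest nodes of $\Lad_k$, for all $k\geq1$.
\end{Def}

For $l=1$ this is the definition of James. For $l>1$, nodes may move from one component to another.

\begin{exa}\label{running}
Take $\bk=(0,1)$ and $\bl=((4,2),(2))$. Writing $L(A)$ in each node $A$, we have
\[
\bl=\left(\ \begin{array}{cccc}1&2&3&4\\2&3\end{array}\ ,\ \begin{array}{cc}2&3\end{array}\ \right)
\qquad\text{and}\qquad
\bl^R=\left(\ \begin{array}{cc}1&2\\2\\3\end{array}\ ,\ \begin{array}{cc}2&3\\3\\4\end{array}\ \right).
\]
The nonzero numbers $a_k(\bl)$ are $1,3,3,1$, and $\bl^R=((2,1,1),(2,1,1))$.
\end{exa}

We first have to show that $\bl^R$ is a multipartition. We start with a classical observation on partitions. For $k\geq0$, the $k$th \emph{antidiagonal} consists of the $k$ pairs $(r,c)$ of positive integers such that $r+c-1=k$.

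\begin{lemma}\label{levelone}
Consider the following condition on a finitely supported sequence of integers $(b_k)_{k\geq0}$ with $0\leq b_k\leq k$:
\begin{equation}\label{growth}
b_k<k\ \Longrightarrow\ b_{k+1}\leq b_k .
\end{equation}
If $b_k$ is the number of nodes of a partition in the $k$th antidiagonal, then \eqref{growth} holds. Conversely, if \eqref{growth} holds, then taking the $b_k$ lowest nodes of the $k$th antidiagonal, for all $k$, gives a partition.
\end{lemma}

\begin{proof}
Let $\pi$ be a partition which does not contain the node $(r_0,c_0)$ of the $k$th antidiagonal. A node $(r,c)$ of $\pi$ in the next antidiagonal has $r<r_0$ or $c<c_0$. In the first case we send it to $(r,c-1)$, which lies above row $r_0$. In the second case we have $r>r_0+1$, and we send it to $(r-1,c)$, which lies below row $r_0$. This is an injection into the set of nodes of $\pi$ in the $k$th antidiagonal.

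For the converse, note that the $b_k$ lowest nodes of the $k$th antidiagonal are those with $c\leq b_k$. Let $(r,c)$ be a chosen node of the $(k+1)$th antidiagonal. Its left and upper neighbours, when they exist, lie in the $k$th antidiagonal and in columns at most $c$. They are chosen if $b_k=k$. They are also chosen if $b_k<k$, because then $c\leq b_{k+1}\leq b_k$.
\end{proof}

The next lemma is the key point. It relies on the inequalities in \eqref{capacity}.

\begin{lemma}\label{key}
Let $\bl$ be a multipartition, $k\geq1$ and $1\leq m\leq l$. If $a_k(\bl)<C_{k,m}+c_{k,m}$, then
\[
a_{k+1}(\bl)-C_{k+1,m}\ \leq\ a_k(\bl)-C_{k,m}.
\]
\end{lemma}

\begin{proof}
Say that component $j$ is \emph{full} if $\bl$ contains all the $c_{k,j}$ nodes of $\Lad_k$ in this component. This includes the case $c_{k,j}=0$. By \eqref{capacity}, any $l-m+1$ components contain together at least $C_{k,m}+c_{k,m}$ nodes of $\Lad_k$. So at most $l-m$ components are full.

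When we pass from $\Lad_k$ to $\Lad_{k+1}$, the number of nodes of $\bl$ increases by at most one in a full component. By Lemma~\ref{levelone}, it does not increase in the other components. Thus $a_{k+1}(\bl)\leq a_k(\bl)+l-m$, and we conclude with \eqref{capacity}.
\end{proof}

\begin{Prop}\label{ismulti}
For every multipartition $\bl$, the set $\bl^R$ is a multipartition. We have $(\bl^R)^R=\bl^R$ and $\bl\unrhd\bl^R$.
\end{Prop}

\begin{proof}
Write $x_+=\max(x,0)$. In component $m$, the set $\bl^R$ contains exactly the $b_{k,m}$ lowest nodes of $\Lad_k$, where
\[
b_{k,m}=\min\big(c_{k,m},\ (a_k(\bl)-C_{k,m})_+\big).
\]
If $b_{k,m}<c_{k,m}$, then Lemma~\ref{key} applies and gives
\[
b_{k+1,m}\leq(a_{k+1}(\bl)-C_{k+1,m})_+\leq(a_k(\bl)-C_{k,m})_+=b_{k,m}.
\]
By Lemma~\ref{levelone}, each component of $\bl^R$ is therefore a partition. The other two assertions hold because $\bl^R$ is obtained by moving the nodes of $\bl$ as far down as possible in their ladders.
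\end{proof}

\subsection{Comparison with the dominance order}

For multipartitions of the same size, we write $\bl\succeq\bmu$ if
\[
\sum_{k\leq K}a_k(\bl)\geq\sum_{k\leq K}a_k(\bmu)\qquad\text{for all $K\geq1$.}
\]

\begin{Prop}\label{orders}
If $\bl\succeq\bmu$, then $\bl^R\unrhd\bmu^R$.
\end{Prop}

\begin{proof}
Fix $1\leq m\leq l$ and an integer $t\geq0$. Let $V$ be the set of nodes lying in a component after $m$, or in the first $t$ columns of component $m$. For a multipartition $\bnu$, put
\[
P_{m,t}(\bnu)=\sharp(\bnu\setminus V)=\sum_{j<m}|\nu^{(j)}|+\sum_{r\geq1}(\nu^{(m)}_r-t)_+ .
\]
The set $V\cap\Lad_k$ consists of the $v_k$ lowest nodes of $\Lad_k$, where $v_k=C_{k,m}+\min(t,c_{k,m})$. Hence
\[
P_{m,t}(\bl^R)=\sum_{k\geq1}(a_k(\bl)-v_k)_+ .
\]
Suppose that $a_k(\bl)<v_k$. Then Lemma~\ref{key} applies, and
\[
a_{k+1}(\bl)-C_{k+1,m}\leq a_k(\bl)-C_{k,m}<\min(t,c_{k,m})\leq\min(t,c_{k+1,m}),
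\]
so that $a_{k+1}(\bl)<v_{k+1}$. In other words, once a term of the sequence $(a_k(\bl)-v_k)_{k\geq 1}$ is negative, all the later terms are negative. Only finitely many terms are positive, and it follows that
\[
P_{m,t}(\bl^R)=\max_{K\geq0}\ \sum_{k=1}^K\big(a_k(\bl)-v_k\big).
\]
The same formula holds for $\bmu$. Therefore $\bl\succeq\bmu$ implies $P_{m,t}(\bl^R)\geq P_{m,t}(\bmu^R)$ for all $m$ and $t$.

For a partition $\pi$ and $s\geq0$, we have $\sum_{r\leq s}\pi_r\leq st+\sum_r(\pi_r-t)_+$, with equality for $t=\pi_{s+1}$. So every multipartition $\bnu$ satisfies
\[
\sum_{j<m}|\nu^{(j)}|+\sum_{r\leq s}\nu^{(m)}_r=\min_{t\geq0}\big(st+P_{m,t}(\bnu)\big).
\]
Applying this to $\bl^R$ and $\bmu^R$ proves the result.
\end{proof}

\subsection{Kleshchev multipartitions}

\begin{lemma}\label{klesh}
Every Kleshchev multipartition $\bmu$ satisfies $\bmu^R=\bmu$.
\end{lemma}

\begin{proof}
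Assume that $\bmu^R=\bmu$, and let $B=(r,c,m)$ be a cogood $i$-node of $\bmu$. By induction, it is enough to show that $B$ is the lowest node of its ladder which is not in $\bmu$. Suppose that it is not. Since $\bmu^R=\bmu$, the node $B'$ which follows $B$ downwards in this ladder is then not in $\bmu$. We claim that $B'$ is addable.

If $c\geq2$, then $B'=(r+1,c-1,m)$. As $B$ is addable, we have $(r,c-1,m)\in\bmu$. If $c\geq3$, the node $(r+1,c-2,m)$ lies below $(r,c-1,m)$ in the same ladder, so it also belongs to $\bmu$. Thus $B'$ is addable.

If $c=1$, then \eqref{capacity} shows that $B'=(1,c',m+1)$, where $c'=r+\delta_m-\delta_{m+1}\leq r$. This node is addable if $c'=1$. If $c'\geq2$, then $r\geq2$ and $(r-1,1,m)\in\bmu$. The node $(1,c'-1,m+1)$ lies below $(r-1,1,m)$ in the same ladder, so it belongs to $\bmu$, and again $B'$ is addable.

Each row contains at most one term of the $i$-signature. In the second case, no term lies below $B$ in component $m$. So in both cases $B'$ comes immediately after $B$ in the $i$-signature. As $B$ survives the cancellation, so does $B'$. This contradicts the fact that $B$ is the lowest surviving addable node.
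\end{proof}

The converse will be obtained in Proposition~\ref{simple}.

\section{The most dominant composition factor}\label{sec:main}

We first prove the regularization theorem, then compute the graded multiplicity, and finally treat the multicharges which are not sorted.

\subsection{The regularization theorem}

In this subsection and the next one, $\bk$ is sorted.

\begin{Th}\label{main}
Assume that $\bk$ is sorted, and let $\bl$ be a multipartition. Then, over any field:
\begin{enumerate}
\item[(i)] the multipartition $\bl^R$ is Kleshchev;
\item[(ii)] the simple module $D^{\bl^R}$ occurs exactly once as a composition factor of $S^\bl$;
\item[(iii)] every composition factor $D^\bmu$ of $S^\bl$ satisfies $\bl^R\succeq\bmu$ and $\bl^R\unrhd\bmu$.
\end{enumerate}
In particular, this holds for every multicharge of level two.
\end{Th}

As in level one \cite{Ja1,LLT}, the proof uses the monomial which adds the ladders one after the other. For a multipartition $\bmu$ with $\bmu^R=\bmu$, we write $a_k=a_k(\bmu)$ and set
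\[
A(\bmu)=\cdots F_{i_2}^{(a_2)}F_{i_1}^{(a_1)}\cdot\emptyset,\qquad
\bi_\bmu=(\underbrace{i_1,\dots,i_1}_{a_1},\underbrace{i_2,\dots,i_2}_{a_2},\dots),\qquad
[\bmu]!=\prod_{k\geq1}[a_k]!.
\]
By Theorem~\ref{known}(i), we have
\begin{equation}\label{weightspace}
\dim_q e(\bi_\bmu)S^\bl=[\bmu]!\ \langle A(\bmu),\bl\rangle .
\end{equation}
For any multipartition $\bl$, the set $\bl_{\leq k}=\bl\cap(\Lad_1\cup\dots\cup\Lad_k)$ is a multipartition. We put
\[
N(\bl)=\sum_{k\geq1}d(\bl_{\leq k-1},\bl_{\leq k}).
\]

\begin{lemma}\label{monomial}
Assume that $\bmu^R=\bmu$.
\begin{enumerate}
\item[(i)] If $e(\bi_\bmu)S^\bl\neq0$, then $\bl^R\succeq\bmu$ and $\bl\unrhd\bl^R\unrhd\bmu$.
\item[(ii)] If $\bl^R=\bmu$, then $\dim_q e(\bi_\bmu)S^\bl=q^{N(\bl)}[\bmu]!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the chains of multipartitions $\emptyset=\bnu_0\subseteq\bnu_1\subseteq\cdots$ with union $\bl$ in which $\bnu_k\setminus\bnu_{k-1}$ consists of $a_k(\bmu)$ nodes of residue $i_k$. By \eqref{divided}, the coefficient $\langle A(\bmu),\bl\rangle$ is the sum, over these chains, of $\prod_kq^{d(\bnu_{k-1},\bnu_k)}$.

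We show by induction on $k$ that such a chain satisfies $\bnu_k\subseteq\bl_{\leq k}$. Let $B\in\bnu_k\setminus\bnu_{k-1}$; this node is addable for $\bnu_{k-1}$. If $B$ has a left or upper neighbour, this neighbour is in $\bnu_{k-1}$, and so $L(B)\leq k$. Otherwise $B=(1,1,m)$ and $L(B)=1+\delta_m\leq2$. The only case left is $k=1$. Then $B$ has residue $\kappa_1$, so that $\delta_m=0$ and $L(B)=1$.

If $e(\bi_\bmu)S^\bl\neq0$, a chain exists by \eqref{weightspace}. Comparing the sizes of $\bnu_k$ and $\bl_{\leq k}$ gives $\bl\succeq\bmu$, or equivalently $\bl^R\succeq\bmu$. Now (i) follows from Propositions~\ref{ismulti} and~\ref{orders}.

If $\bl^R=\bmu$, these sizes are equal. The only possible chain is then $(\bl_{\leq k})_k$, and it is indeed one of our chains. This proves (ii).
\end{proof}

\begin{Prop}\label{simple}
A multipartition $\bmu$ is Kleshchev if and only if $\bmu^R=\bmu$. In this case, $\dim_q e(\bi_\bmu)D^\bmu=[\bmu]!$.
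\end{Prop}

\begin{proof}
One implication is Lemma~\ref{klesh}. Assume that $\bmu^R=\bmu$. By Lemma~\ref{monomial}(ii), the module $S^\bmu$ has a composition factor $D^\bsi$ with $e(\bi_\bmu)D^\bsi\neq0$. For any such factor we have $e(\bi_\bmu)S^\bsi\neq0$, so $\bsi\unrhd\bmu$ by Lemma~\ref{monomial}(i). On the other hand, $\bmu\unrhd\bsi$ by Theorem~\ref{known}(iii). Hence $\bsi=\bmu$, and $\bmu$ is Kleshchev. Since $d_{\bmu\bmu}(q)=1$, we also obtain
\[
\dim_q e(\bi_\bmu)D^\bmu=\dim_q e(\bi_\bmu)S^\bmu=q^{N(\bmu)}[\bmu]!.
\]
The left-hand side is invariant under $q\mapsto q^{-1}$, which forces $N(\bmu)=0$.
\end{proof}

\begin{Rem}
The condition $\bmu^R=\bmu$ means that each $\mu^{(m)}$ is $2$-restricted and that, for $m<l$, it has at most $\mu^{(m+1)}_1+\delta_{m+1}-\delta_m$ nonzero parts. The first assertion of Proposition~\ref{simple} is therefore the description of Kleshchev multipartitions due to Mathas \cite{Ma}.
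\end{Rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) follows from Propositions~\ref{ismulti} and~\ref{simple}. Let $D^\bmu$ be a composition factor of $S^\bl$. By Proposition~\ref{simple}, we have $\bmu^R=\bmu$ and $e(\bi_\bmu)D^\bmu\neq0$. So $e(\bi_\bmu)S^\bl\neq0$, and Lemma~\ref{monomial}(i) gives (iii).

Now take $\bmu=\bl^R$, and let $D^\bsi$ be a composition factor of $S^\bl$ such that $e(\bi_\bmu)D^\bsi\neq0$. We have $\bsi\unrhd\bmu$ by Lemma~\ref{monomial}(i) and $\bmu\unrhd\bsi$ by (iii). So $\bsi=\bmu$, and
\[
\dim_q e(\bi_\bmu)S^\bl=d_{\bl\bmu}(q)\,\dim_q e(\bi_\bmu)D^\bmu .
\]
By Lemma~\ref{monomial}(ii) and Proposition~\ref{simple}, this reads
\begin{equation}\label{power}
d_{\bl\bl^R}(q)=q^{N(\bl)},
\end{equation}
and (ii) follows on setting $q=1$.
\end{proof}

\subsection{The graded multiplicity}

The definition of $N(\bl)$ involves signs, which we now remove. For a partition $\pi$ with conjugate $\pi'$, and any pair $s=(r,c)$ of positive integers, we set
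\[
\arm_\pi(s)=\pi_r-c\qquad\text{and}\qquad\leg_\pi(s)=\pi'_c-r .
\]
These numbers are negative when $s\notin\pi$. For two partitions $\pi,\rho$ and $\varepsilon\in\{0,1\}$, define
\begin{align*}
h_\varepsilon(\pi,\rho)&=\sharp\{s\in\pi\mid \arm_\pi(s)-\leg_\rho(s)-1-\varepsilon\in2\Z_{\geq0}\},\\
h'_\varepsilon(\pi,\rho)&=\sharp\{s\in\rho\mid \leg_\pi(s)-\arm_\rho(s)-1-\varepsilon\in2\Z_{\geq0}\}.
\end{align*}
Thus $h_0(\pi,\pi)$ is the number of hooks of $\pi$ of even length whose arm is longer than their leg. Up to conjugation, this is the statistic of \cite{Fa} for $e=2$.

\begin{Th}\label{graded}
Assume that $\bk$ is sorted. For every multipartition $\bl$, we have $d_{\bl\bl^R}(q)=q^{N(\bl)}$, and
\[
N(\bl)=\sum_{m=1}^l h_0(\lambda^{(m)},\lambda^{(m)})+\sum_{1\leq m<j\leq l}\Big(h_{\delta_j-\delta_m}(\lambda^{(m)},\lambda^{(j)})+h'_{\delta_j-\delta_m}(\lambda^{(m)},\lambda^{(j)})\Big).
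\]
\end{Th}

\begin{exa}
We return to Example~\ref{running}, and put $\pi=(4,2)$ and $\rho=(2)$. Both $h_0(\pi,\pi)$ and $h_1(\pi,\rho)$ count the three nodes $(1,2)$, $(1,3)$ and $(2,1)$. Moreover $h_0(\rho,\rho)=1$ and $h'_1(\pi,\rho)=0$. So the most dominant composition factor of $S^{((4,2),(2))}$ is $D^{((2,1,1),(2,1,1))}$, and its graded multiplicity is $q^7$.
\end{exa}

For $s=(r,c)$, write $|s|=r+c$. Let $n_\varepsilon(\pi,\rho)$ be the integer
\begin{multline*}
\sharp\{(s,t)\mid s\in\pi,\ t\text{ addable for }\rho,\ |s|-|t|-\varepsilon\in2\Z_{\geq0}\}\\
-\sharp\{(s,t)\mid s\in\pi,\ t\text{ removable for }\rho,\ |s|-|t|-\varepsilon\in2\Z_{>0}\}.
\end{multline*}

\begin{lemma}\label{hooks}
We have $n_\varepsilon(\pi,\rho)=h_\varepsilon(\pi,\rho)+h'_\varepsilon(\pi,\rho)$.
\end{lemma}

\begin{proof}
Put $w(r,c)=x^{c-1}y^{r-1}$, and let $U=\sum_{s\in\pi}w(s)^{-1}$ and $W=\sum_{s\in\rho}w(s)$. Summing row by row, we find
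\[
1-(1-x)(1-y)W=\sum_{t\text{ addable for }\rho}w(t)\ -\ xy\sum_{t\text{ removable for }\rho}w(t).
\]
Let $\varphi$ be the linear form on $\Z[x^{\pm1},y^{\pm1}]$ which sends $x^uy^v$ to $1$ if $-u-v-\varepsilon\in2\Z_{\geq0}$, and to $0$ otherwise. Then
\[
n_\varepsilon(\pi,\rho)=\varphi\big(U-(1-x)(1-y)UW\big)\qquad\text{and}\qquad\varphi(xyW)=0 .
\]
The lemma follows by applying $\varphi$ to the identity
\[
U+xyW-(1-x)(1-y)UW=\sum_{s\in\pi}x^{-\arm_\pi(s)}y^{\leg_\rho(s)+1}+\sum_{s\in\rho}x^{\arm_\rho(s)+1}y^{-\leg_\pi(s)} .
\]
This is the identity proved in \cite[Theorem 2.11]{NY}, with $t_1=y^{-1}$ and $t_2=x^{-1}$, multiplied by $xy$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graded}]
The first assertion is \eqref{power}. An addable node of $\bl_{\leq k}$ lies in one of the first $k+1$ ladders. If its residue is $i_k$, it lies in one of the first $k$, and a node in these ladders is addable for $\bl_{\leq k}$ if and only if it is addable for $\bl$. Similarly, an $i_k$-node of $\bl_{\leq k-1}$ lies in one of the first $k-2$ ladders, so it is removable for $\bl_{\leq k-1}$ if and only if it is removable for $\bl$. Therefore
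\begin{multline*}
N(\bl)=\sharp\{(A,B)\mid B\text{ addable for }\bl,\ L(A)-L(B)\in2\Z_{\geq0}\}\\
-\sharp\{(A,B)\mid B\text{ removable for }\bl,\ L(A)-L(B)\in2\Z_{>0}\},
\end{multline*}
where in both sets $A\in\bl$ and $B$ is below $A$.

The pairs with $A$ in component $m$ and $B$ in component $j>m$ contribute $n_{\delta_j-\delta_m}(\lambda^{(m)},\lambda^{(j)})$. By Lemma~\ref{hooks}, they give the second sum of the theorem.

It remains to consider the pairs inside one component $\pi=\lambda^{(m)}$. Fix the row $r$ of $A$, and let $\rho=(\pi_{r+1},\pi_{r+2},\dots)$. The addable and removable nodes of $\pi$ below row $r$ are those of $\rho$, moved down by $r$ rows. The only possible exception is $(r+1,\pi_r+1)$, which lies in a later ladder than every node of row $r$ of $\pi$ and so contributes nothing. Hence row $r$ contributes $n_1((\pi_r),\rho)$.

We have $h'_1((\pi_r),\rho)=0$, because $\leg_{(\pi_r)}$ takes no positive value. Furthermore, $\leg_\rho(1,c)=\leg_\pi(r,c)-1$ for $c\leq\pi_r$. So $h_1((\pi_r),\rho)$ is the number of nodes $s$ in row $r$ of $\pi$ such that $\arm_\pi(s)-\leg_\pi(s)-1\in2\Z_{\geq0}$. Using Lemma~\ref{hooks} and summing over $r$, we obtain $h_0(\pi,\pi)$.
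\end{proof}

\subsection{Multicharges which are not sorted}

We now show that the hypothesis of Theorem~\ref{main} cannot be weakened.

\begin{Th}\label{converse}
Assume that $\bk$ is not sorted. Then there is a Specht module $S^\bl$ such that the set of labels of its composition factors has no greatest element for the dominance order.
\end{Th}

\begin{proof}
After renaming the residues, we may assume that $\kappa_l=0$. Let $g$ be the largest index with $\kappa_g=1$. As $\bk$ is not sorted, there is an index $h<g$ with $\kappa_h=0$, and we take the largest one. Put $a=l-g\geq1$. Let $\bl$ be the multipartition of $a+2$ with $\lambda^{(m)}=(1)$ for $m\in\{h,g,g+1,\dots,l\}$, the other components being empty.

We first check that $\bl$ is not Kleshchev. Its $0$-signature ends with the removable node $(1,1,h)$, two addable nodes in component $g$, and the $a$ removable nodes in the last $a$ components. These last $a$ nodes can therefore be removed successively as good nodes. After this, there is no addable $1$-node below $(1,1,g)$, so this node is good and we remove it. We are left with the single node $(1,1,h)$. It is not good, because there is an addable $0$-node below it. A nonempty multipartition with no good node is not Kleshchev, so $\bl$ is not Kleshchev either.

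The nodes of $\bl$ can be added in any order. By Theorem~\ref{known}(i), we thus have $e(\bi)S^\bl\neq0$ and $e(\bi')S^\bl\neq0$ for the words
\[
\bi=(1,0,\dots,0)\qquad\text{and}\qquad\bi'=(0,\dots,0,1).
\]
Choose composition factors $D^\bmu$ and $D^{\bmu'}$ of $S^\bl$ with $e(\bi)D^\bmu\neq0$ and $e(\bi')D^{\bmu'}\neq0$. Then $\bmu$ and $\bmu'$ can be built by adding nodes whose residues are given by $\bi$ and $\bi'$ respectively.

The only $1$-node of $\bmu$ is added first, so it lies in a component of charge $1$. Each of the last $a$ components of $\bmu$ therefore has at most one node. The $a+1$ nodes of residue $0$ of $\bmu'$ are added first, so they lie in distinct components of charge $0$. One of them thus lies in a component of index at most $h$. Writing $\Sigma_m(\bnu)=\sum_{j\leq m}|\nu^{(j)}|$, we have shown that
\[
\Sigma_m(\bmu)\geq\Sigma_m(\bl)\quad\text{for }m\geq g,\qquad\text{and}\qquad\Sigma_m(\bmu')\geq\Sigma_m(\bl)\quad\text{for }m<g .
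\]

Suppose that $S^\bl$ has a composition factor $D^\bsi$ such that $\bsi$ dominates both $\bmu$ and $\bmu'$. Since $\bl\unrhd\bsi$, we get $\Sigma_m(\bsi)=\Sigma_m(\bl)$ for all $m$. All the components of $\bl$ have size at most one, so $\bsi=\bl$. This is impossible because $\bl$ is not Kleshchev.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

Theorem~\ref{main} also gives information when $\bk$ is not sorted. The ungraded character of $S^\bl$ is the shuffle product of the characters attached to its components. It does not change when the components of $\bl$ and the entries of $\bk$ are permuted in the same way. Since the characters of the simple modules are linearly independent, the composition factors do not change either. Thus every Specht module in quantum characteristic two has an explicit composition factor of multiplicity one, which is the most dominant one when the simple modules are labelled by means of a sorted rearrangement of $\bk$. The failure in Theorem~\ref{converse} is due to the labelling alone.

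When $\mathbb{F}$ has characteristic zero, the polynomials $d_{\bl\bmu}(q)$ are the coefficients of the canonical basis vectors $G(\bmu)$ of the irreducible $U_q(\widehat{\mathfrak{sl}}_2)$-module of highest weight $\Lambda$, by Ariki's theorem \cite{Ar1} and its graded form \cite{BK2}. For a sorted multicharge, our results then read
\[
G(\bmu)=\sum_{\bl^R=\bmu}q^{N(\bl)}\,\bl+\sum_{\bl^R\rhd\bmu}d_{\bl\bmu}(q)\,\bl .
\]
The first sum is given in closed form by Theorem~\ref{graded}, and the corresponding graded decomposition numbers are the same in every characteristic.

\end{document}
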